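\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Cubic forms, mod 2 indices and twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconescu, Moore and Witten showed that, when the $B$-field vanishes, the $E_8$ cubic form of M-theory on circle bundles over a spin 10-manifold reproduces the $K$-theoretic sum over fluxes of type IIA string theory. We prove this for an arbitrary $B$-field, with twisted $K$-theory in place of $K$-theory. The phase of the cubic form becomes a quadratic function of the fields. Its polarization detects exactly the obstructions to lifting a field to twisted $K$-theory, including the secondary obstruction. Its average over flat fields spans the space of solutions of the theta transformation law of twisted $K$-theory, and we determine when this average is nonzero.
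\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background}

The topological term of M-theory comes from a cubic form. Let $W$ be a closed spin 12-manifold, $\lambda=\frac12p_1$ its spin class, and $a\in H^4(W;\ZZ)$. The class $a$ determines an $E_8$-bundle, whose real adjoint bundle $V(a)$ satisfies
$$\ch(V_\CC(a))=248-60a+6a^2-\tfrac13a^3.$$
Subtracting from the anomaly cancellation formula of Witten \cite{W97} and Freed--Hopkins \cite{FH} its value at $a=0$, one obtains the polynomial identity
\begin{equation}\label{kappa}
\kappa(a):=\frac{a^3}{6}+\frac{\lambda a^2}{4}+\frac{(7\lambda^2-p_2)a}{48}
=-\frac12\left\{\widehat A\,\ch(V_\CC(a)-248)\right\}^{(12)}.
\end{equation}
The Dirac index of a real bundle is even in dimension 12, so $\int_W\kappa(a)\in\ZZ$. The resulting secondary invariant of 11-manifolds is the $C$-field part of the phase of the M-theory action \cite{DFM}. Han, Huang, Liu and Zhang \cite{HHLZ} derived the cancellation formula from modularity and expressed its boundary term by $\eta$-invariants. By capping off circle bundles, they also related cubic forms to mod 2 indices and to quadratic forms on spin 10-manifolds.

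Circle bundles matter because M-theory on a circle bundle over $X$ is expected to be type IIA string theory on $X$. The two descriptions look very different. In M-theory the flux is a cohomology class and the phase is cubic. In type IIA theory the fluxes lie in the $K$-theory $K_B(X)$ twisted by the $B$-field, and they are weighted by a quadratic function, the mod 2 index $j(x)$ of $x\otimes\overline x$ \cite{W00,MW,BM}. The problem is to derive the second description from the first.

\subsection{Untwisted case}

For $B=0$ this is the work of Diaconescu, Moore and Witten \cite{DMW}, who left the twisted case open. Moore and Saulina \cite{MoS} included flat, topologically trivial $B$-fields. Relations between $E_8$-bundles and twisted $K$-theory were studied by Mathai and Sati \cite{MaS} and by Bergman and Varadarajan \cite{BV}, and Belov and Moore \cite{BM} developed the twisted type IIA action. For recent work on the M-theoretic origin of twisted $K$-theory, see \cite{GSS}. To our knowledge, the $E_8$ phase has not been matched with twisted $K$-theory for general topologically nontrivial $B$-fields. The difficulty is that the $E_8$-bundle is then not pulled back from $X$, so the computation of its $\eta$-invariant by Fourier modes in \cite{DMW} is not available.

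\subsection{Twisted case}

Let $X$ be a closed connected Riemannian spin 10-manifold. A \emph{$B$-field} is a gerbe with connection. We write $H$ for its curvature and $h\in H^3(X;\ZZ)$ for its class. Inside integrals, characteristic classes stand for their Chern--Weil forms. Put $\e(r)=\exp(2\pi\sqrt{-1}\,r)$.

An invariant M-theory configuration with the given $B$-field consists of a circle bundle with connection $\theta$ and a $C$-field on it (Definition \ref{config}). It has curvatures $d\theta=F_2$ and $F_4+H\theta$, where $F=(F_2,F_4)$ is a pair of forms on $X$ with
\begin{equation}\label{bianchi}
dF_2=0,\qquad dF_4=HF_2.
\end{equation}
For a solution $F$ of (\ref{bianchi}), let $Z(F)$ be the average of the M-theory phase over all configurations with curvature $F$, and let $Z(F)=0$ if there are none; see (\ref{Zdef}). Kinetic terms depend only on $F$, so $Z(F)$ is the weight with which $F$ enters the M-theory sum.

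If $x\in K_B(X)$ has rank zero, a \emph{field strength} of $x$ is a form $G=G_2+G_4+\dots+G_{10}$ which satisfies $dG=HG$ and represents $\widehat A(TX)^{1/2}\ch(x)$ in twisted de Rham cohomology. Our main result is the following.

\begin{theorem}\label{main}
Let $B$ be any $B$-field on $X$.

(i) For every $x\in K_B(X)$ of rank zero, every field strength $G$ of $x$ and every $F$,
\begin{equation}\label{law}
Z(F_2+G_2,F_4+G_4)=(-1)^{j(x)}\,
\e\left(\int_X\Big(F_4+\frac{\lambda+G_4}{2}\Big)G_6-\Big(F_2+\frac{G_2}{2}\Big)G_8\right)Z(F).
\end{equation}

(ii) Every function on the solutions of (\ref{bianchi}) which satisfies (\ref{law}) is a constant multiple of $Z$. The set where $Z\ne0$ is either empty or a single orbit of the translations in (\ref{law}).

(iii) $Z$ is not identically zero if and only if $j(x)=0$ for all $x$ whose Chern character is represented by a 10-form. If $h$ has infinite order, these $x$ are the torsion classes.
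\end{theorem}

Equation (\ref{law}) involves only twisted $K$-theory. It is the transformation law of the theta function of the self-dual Ramond--Ramond field, written in terms of the fluxes of degree at most 4 (Corollary \ref{theta}). If $h$ has infinite order, every twisted class has rank zero, so the cubic form accounts for all of $K_B(X)$.

Theorem \ref{main} follows from two finer results. Theorem \ref{phase} is an exact formula for the phase before averaging. Theorem \ref{lift} says that the cubic form decides which configurations lift to twisted $K$-theory. Instead of computing an $\eta$-invariant, we show that the error in the formula is a bordism invariant. Surgery reduces to configurations which lift, and a spectral sequence then reduces to $B=0$.

As in \cite{DMW}, we consider invariant fields in the limit of small circles. One-loop determinants and the overall normalization of the partition function are not treated.

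\subsection{Organization of the paper}

Section \ref{secK} collects what we need about twisted $K$-theory. In Section \ref{secM} we define the phase and state the finer results. The main theorems are proved in Section \ref{proofs}.

\section{Twisted $K$-theory on spin 10-manifolds}\label{secK}

\subsection{Differential classes and obstruction classes}

Let $\check H^n(M)$ be the Cheeger--Simons group of a manifold $M$, indexed by the degree of the curvature \cite{CS,HS}. We write $[\check y]$ or $y$ for the integral class of $\check y$, and $\iota:\Omega^{n-1}(M)\to\check H^n(M)$ for the natural map. The flat classes form $H^{n-1}(M;\RR/\ZZ)$. If $\check y$ has even degree, then $\check y\cdot\iota(\alpha)=\iota(\curv(\check y)\alpha)$. A $B$-field has a class $\check B\in\check H^3(M)$.

A $B$-field on $M$ determines a locally constant sheaf of spectra $K_B$ with fibre $KU$, pulled back from a universal one over $K(\ZZ,3)$. The twisted Chern character is an equivalence, natural in $(M,B)$, between $K_B\wedge H\RR$ and the sheaf of complexes
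$$(\Omega^*[t,t^{-1}],\ d-tH),\qquad \deg t=-2.$$
Where the gerbe is trivialized with curving $\beta$, it is $e^{t\beta}\ch$. See \cite{AS,BN}.

For even $2\le m\le n\le\infty$, let $K[m,n]$ be the Postnikov section of $K_B$ with homotopy sheaves in degrees $m$ to $n$. By the Poincar\'e lemma, $t^k\Omega^*[t]$ is the $2k$-connective cover of the above complex. So $\ch$ identifies $K[m,n]\wedge H\RR$ with $\bigoplus_{m\le 2k\le n}t^k\Omega^*$. The cocycles of degree zero are the forms
$$\omega=\omega_m+\omega_{m+2}+\dots+\omega_n,\qquad d\omega_m=0,\quad d\omega_{i+2}=H\omega_i\quad(m\le i<n).$$
Following \cite{HS,BN}, let $\check K[m,n](M)$ be $\pi_0$ of the homotopy pullback whose points consist of a section $x$ of $K[m,n]$, a cocycle $\omega$, and a path from $\ch(x)$ to $\omega$. We call $\omega$ the curvature. The following properties come from the definition.

\begin{itemize}
\item[(K1)] Every pair $(x,\omega)$ with $x\in K[m,n]^0(M)$ and $\ch(x)=[\omega]$ comes from a class $\check x$. The classes with $x=0$ are those of the form $\iota(\eta)$, with $\eta=\eta_{m-1}+\eta_{m+1}+\dots+\eta_{n-1}$. The curvature of $\iota(\eta)$ is the part of $d\eta-H\eta$ of degree at most $n$. The flat classes form $K[m,n]^{-1}(M;\RR/\ZZ)$. For closed $M$ this is a compact Lie group, whose identity component consists of the flat classes with $x=0$.
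\item[(K2)] $\check K[n,n](M)=\check H^n(M)$, and $\check K[k+2,n](M)\to\check K[m,n](M)\to\check K[m,k](M)$ is exact.
\item[(K3)] There is a natural homomorphism $o:\check K[m,n](M)\to\check H^{n+3}(M)$, compatible with change of $m$, such that $\curv\,o(\check x)=H\omega_n$. The class $\check x$ has a lift to $\check K[m,n+2](M)$ with top curvature $\omega_{n+2}$ if and only if $o(\check x)=\iota(\omega_{n+2})$. In particular a lift exists if and only if $[o(\check x)]=0$.
\end{itemize}

For (K3), note that $K[m,n+2]$ is the fibre of the $k$-invariant $K[m,n]\to\Sigma^{n+3}H\ZZ$. Up to a sign, which we absorb, $\ch$ identifies this map with multiplication of the top component by $tH$. The two maps together define $o$. A lift of $\check x$ is a null-homotopy of the $k$-invariant of $x$, whose real image is identified with the null-homotopy $\omega_{n+2}$ of $H\omega_n$. This is the same as a path from $o(\check x)$ to $\iota(\omega_{n+2})$.

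The next lemma refines the known formula for the first differential of the twisted Atiyah--Hirzebruch spectral sequence \cite{AS}.

\begin{lemma}\label{layer}
For $\check y\in\check K[2k,2k](M)=\check H^{2k}(M)$ one has $o(\check y)=\check B\cdot\check y+\frac12\Sq^2y$, where the last term is a flat class.
\end{lemma}

\begin{proof}
The difference $o(\check y)-\check B\cdot\check y$ is flat and natural, hence homotopy invariant. So it comes from $H^{2k+2}(K(\ZZ,3)\times K(\ZZ,2k);\RR/\ZZ)$. It vanishes for $\check y=0$, so by the K\"unneth formula it comes from $K(\ZZ,2k)$, and we may take $B=0$.

The map $(\CC P^\infty)^k\to K(\ZZ,2k)$ classifying $y=\prod c_1(L_i)$ is onto on $H_{2k+2}$. Indeed, for $k=1$ it is an equivalence, and for $k\ge2$ the target group is $\ZZ/2$, detected by $\Sq^2$. In this example $\prod(L_i-1)$ is a lift of $y$, with next Chern character $\frac12y\sum c_1(L_i)$. Modulo $\ZZ$ this is $\frac12\Sq^2y$. Now apply (K3).
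\end{proof}

\begin{lemma}\label{adjoint}
Let $X$ be a closed spin 10-manifold, $\check c\in\check H^2(X)$ and $\check y\in\check H^6(X)$. Then
$$\int_X\check y\cdot o(\check c)=\int_X\check c\cdot o(\check y),\qquad [o(\check c)]=hc,\qquad [o(\check y)]=hy.$$
For a flat class $s\in H^1(X;\RR/\ZZ)$ one has $o(s)=\check B\cdot s=\pm hs$.
\end{lemma}

\begin{proof}
The Wu formula gives $\int_Xc\,\Sq^2y\equiv\int_Xc^2y \pmod 2$, which proves the first identity. The class $\frac12\Sq^2c$ is the reduction of the real class $\frac12c^2$. This gives the second identity, and also the last assertion, since $[s]$ is torsion. The first identity now shows that $o(\check y)-\check B\cdot\check y$ pairs trivially with all flat $s$. Its integral class therefore vanishes by Poincar\'e duality.
\end{proof}

\subsection{The mod 2 index}

Let $X$ be a closed spin 10-manifold. A complex virtual bundle $E$ has a Dirac index $\ind(E)$. A real one has a mod 2 index $\ind_2$, which is a spin bordism invariant \cite{ASV}. For the realification $r$ one has $\ind_2(rE)\equiv\ind(E)\pmod 2$.

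For $x\in K_B(X)$, the untwisted class $x\otimes\overline x$ has a natural real form $N(x)\in KO(X)$. In the Fredholm model it is given by the antilinear exchange of the two factors of $\mathcal H\otimes\overline{\mathcal H}$. It satisfies $N(-x)=N(x)$ and $N(x+x')=N(x)+N(x')+r(x\otimes\overline{x'})$. Following \cite{W00,MW}, put $j(x)=\ind_2N(x)$. Then
\begin{equation}\label{jquad}
j(x+x')\equiv j(x)+j(x')+\ind(x\otimes\overline{x'})\pmod 2.
\end{equation}
If $G$ and $G'$ represent $\widehat A^{1/2}\ch(x)$ and $\widehat A^{1/2}\ch(x')$, the index theorem gives
\begin{equation}\label{pairing}
\ind(x\otimes\overline{x'})=\langle G,G'\rangle:=\sum_k(-1)^k\int_XG_{10-2k}G'_{2k}.
\end{equation}

The group $K[2,\infty]^0(X)$ is the rank zero subgroup of $K_B(X)$. For $\check x\in\check K[2,\infty](X)$ with curvature $\omega$, put $G=\widehat A^{1/2}\omega$. Thus
$$G_2=\omega_2,\qquad G_4=\omega_4,\qquad G_6=\omega_6-\frac{\lambda\omega_2}{24},\qquad G_8=\omega_8-\frac{\lambda\omega_4}{24}.$$
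By (K1), every field strength of $x$ arises in this way. Define
$$Q(\check x)=\frac{j(x)}2+\frac12\int_X(G_4+\lambda)G_6-G_2G_8\ \in\ \RR/\ZZ.$$
From (\ref{jquad}) and (\ref{pairing}) we get
\begin{equation}\label{Qpol}
Q(\check x+\check x')=Q(\check x)+Q(\check x')+\int_XG_4'G_6-G_2'G_8.
\end{equation}

\section{Cubic forms on circle bundles}\label{secM}

\subsection{Invariant configurations}

A class $\check c\in\check H^2(M)$ with curvature $F_2$ corresponds to a circle bundle $\pi:Y\to M$ with connection form $\theta$, normalized by $\pi^*\check c=\iota(\theta)$. We orient the fibres so that $\pi_*(\alpha\theta)=\alpha$ for forms $\alpha$ on $M$.

\begin{definition}\label{config}
An \emph{invariant configuration} with $B$-field $B$ is a triple $(Y,\theta,\check a)$, where $\check a\in\check H^4(Y)$ satisfies
$$\curv(\check a)=F_4+H\theta\ \text{ for some }F_4\in\Omega^4(M),\qquad \pi_*\check a=\check B+\iota(F_2/2).$$
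\end{definition}

The flat shift $\iota(F_2/2)$ is already present for $B=0$. It corresponds to the 3-form $\frac12\theta\,d\theta$ added to the $C$-field in \cite{DMW}.

We parametrize configurations by the group $\cC(M)=\check K[2,4](M)$. Let $C\in\cC(M)$ have curvature $F$, and let $(Y,\theta)$ correspond to its image $\check c\in\check H^2(M)$. By (K2), the class $\pi^*C-\iota(\theta)$ is the image of some $\check a\in\check H^4(Y)$, which has curvature $F_4+H\theta$. The indeterminacy of $\check a$ is the image of $H^0(Y;\RR/\ZZ)$, which consists of the classes $\iota(sH)$ with $s$ a locally constant real function. Rotating the fibres changes $\check a$ by exactly these classes. So $(Y,\theta,\check a)$ is well defined up to isomorphism. Adding $\check y\in\check H^4(M)$ to $C$ adds $\pi^*\check y$ to $\check a$.

For example, let $B=0$, and let $\check\ell$ be the refinement of $L-1$ on $\CC P^n$, $n$ large, with curvature $e^{F_2}-1$. Here $L$ is the Hopf bundle. Then $Y$ is a sphere, so $\check a$ is determined by its curvature, and
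\begin{equation}\label{hopf}
\check a=\iota(\theta F_2/2).
\end{equation}

\begin{lemma}
The triples obtained from $\cC(M)$ are exactly the invariant configurations.
\end{lemma}

\begin{proof}
The class $\pi_*\check a-\check B$ is flat and natural in $(M,B,C)$. The classifying space of the underlying topological data is simply connected with $\pi_2=\ZZ$. So this class is $\iota(sF_2)$ for a universal constant $s$, and $s=\frac12$ by (\ref{hopf}).

Conversely, let $(Y,\theta,\check a)$ be an invariant configuration. By Lemma \ref{layer} and the projection formula,
$$o(\check c)=\check c\cdot\pi_*\check a=\pi_*(\iota(\theta)\cdot\check a)=\iota(F_4).$$
By (K3), $\check c$ lifts to some $C'\in\cC(M)$ with curvature $F$. Let $\check a'$ be the associated class. Then $\check a-\check a'$ is flat and is killed by $\pi_*$. By the Gysin sequence it equals $\pi^*s'$ with $s'\in H^3(M;\RR/\ZZ)$. Take $C=C'+s'$.
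\end{proof}

\subsection{The phase}

Let $X$ be a closed Riemannian spin 10-manifold and $C\in\cC(X)$. Give $TY=\pi^*TX\oplus\RR$ the pulled back spin structure and connection. By Stong's theorem \cite{St}, $\Omega^{spin}_{11}(K(\ZZ,4))=0$. So $Y$ bounds a spin manifold $W$ over which $\check a$ extends. Extend the connection to $TW$ and put
$$\Psi(Y,\check a)=\int_W\kappa(\curv\,\check a)\in\RR/\ZZ.$$
This is independent of the choices, by (\ref{kappa}).

The rest of the phase comes from the trivial $E_8$-bundle and the Rarita--Schwinger field, and does not involve $\check a$ or $B$. Its limit for small circles was computed in \cite{DMW}, and we take the result as a definition (see also Remark \ref{sign}):
\begin{equation}\label{Lambda}
\begin{split}
\Lambda(c)&=\int_X\widehat A(TX)\Big(124+\frac14\ch(T_\CC X-2)\Big)\Big(\frac c{12}-\frac{c^3}{720}+\frac{c^5}{30240}\Big)\\
&=\int_X\frac{c^5}{240}+\frac{\lambda c^3}{72}+\frac{(157\lambda^2-31p_2)c}{2880}.
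\end{split}
\end{equation}
The M-theory phase is $\e(S(C))$, where $S(C)=\Psi(Y,\check a)+\Lambda(c)$. Put
$$q(C)=S(C)-S(0),\qquad b(C,C')=q(C+C')-q(C)-q(C').$$

Let $\cC_0\subset\cC(X)$ be the compact group of flat classes. It is an extension of a closed subgroup of $H^1(X;\RR/\ZZ)$, which varies the circle bundle, by a quotient of $H^3(X;\RR/\ZZ)$, which varies the $C$-field. If $F$ is the curvature of some $C$, we set
\begin{equation}\label{Zdef}
Z(F)=\int_{\cC_0}\e(S(C+C'))\,dC',
\end{equation}
using the Haar measure of mass one. Otherwise we set $Z(F)=0$.

\subsection{Comparison with twisted $K$-theory}

Let $\tau:\check K[2,\infty](X)\to\cC(X)$ be the truncation. We say that $C$ \emph{lifts} if it lies in the image of $\tau$.

\begin{theorem}\label{phase}
The pairing $b$ is biadditive. For $C\in\cC(X)$ with curvature $F$ and $\check x\in\check K[2,\infty](X)$ with field strength $G$, one has in $\RR/\ZZ$
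\begin{equation}\label{exact}
q(C+\tau\check x)-q(C)=\frac{j(x)}2+\int_X\Big(F_4+\frac{\lambda+G_4}{2}\Big)G_6-\Big(F_2+\frac{G_2}{2}\Big)G_8.
\end{equation}
In particular $q(\tau\check x)=Q(\check x)$, and
\begin{equation}\label{bil}
b(C,\tau\check x)=\int_XF_4G_6-F_2G_8.
\end{equation}
\end{theorem}

\begin{theorem}\label{lift}
A class $C\in\cC(X)$ lifts if and only if $b(C,C')=0$ for all $C'\in\cC_0$.
\end{theorem}

\begin{remark}
There are two obstructions to lifting, in degrees 7 and 9. The proof shows that flat $C$-fields detect the first, and flat circle bundles detect the second. The second obstruction does occur for $h\ne0$. For example, take $X=SU(3)\times T^2$ and $h=kx_3$, with $x_3$ a generator of $H^3(SU(3);\ZZ)$ and $k\neq0$ even. Let $v\in H^1(T^2;\ZZ)$ be primitive. The first obstruction of the flux $x_3v$ vanishes, but the second does not, by the computation of the twisted $K$-theory of $SU(3)$ in \cite{MMS}.
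\end{remark}

Let $\cV$ be the even cohomology of $d-H$ on $X$. By Poincar\'e duality, (\ref{pairing}) is a symplectic form on $\cV$. The map $\gamma(x)=\widehat A^{1/2}\ch(x)$ induces an isomorphism $K_B(X)\otimes\RR\cong\cV$. Let $\cV_{\ge n}\subset\cV$ consist of the classes represented by forms of degree at least $n$.

\begin{corollary}\label{theta}
Suppose that $X$ is connected and $h$ has infinite order. For an even form $G$ with $dG=HG$, put
$$\Theta(G)=\e\Big(-\frac12\int_XG_4G_6-G_2G_8\Big)\,Z\Big(G_2,\,G_4-\frac\lambda2\Big).$$
Then $\Theta$ is a function on $\cV$. It spans the space of functions which satisfy
$$\Theta(G+\gamma(x))=(-1)^{j(x)}\e\big(\tfrac12\langle\gamma(x),G\rangle\big)\Theta(G),\qquad
\Theta(G+v)=\e\big(-\tfrac12\langle v,G\rangle\big)\Theta(G)$$
for all $x\in K_B(X)$ and $v\in\cV_{\ge6}$. It is nonzero if and only if $j$ vanishes on the torsion of $K_B(X)$.
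\end{corollary}

When $j$ vanishes on torsion, the first equation defines the theta line bundle of \cite{W00,MW} on the torus $\cV/\gamma(K_B(X))$. The second equation says that $\Theta$ is parallel along $\cV_{\ge6}$. Thus $\Theta$ is the theta function of twisted $K$-theory in this real polarization.

\section{Proofs}\label{proofs}

\subsection{Two bordism lemmas}

Consider data consisting of a closed Riemannian spin 10-manifold $X$, a $B$-field, and finitely many classes $\check x_i\in\check K[m_i,n_i](X)$ with $n_i\ge4$. The underlying topological data are classified by a space $\cB$. It fibres over $K(\ZZ,3)$, with a zero section and with fibre $\prod_i\Omega^\infty KU[m_i,n_i]$.

Every topological bordism carries differential data extending given data on its boundary. Indeed, metrics and connections extend. By (K1), any refinement of an extension of $x_i$ agrees with $\check x_i$ on the boundary after adding a class $\iota(\eta)$. Hence an $\RR/\ZZ$-valued invariant of such data, which is additive under disjoint union and vanishes on boundaries, defines a homomorphism $\Omega^{spin}_{10}(\cB)\to\RR/\ZZ$. We call it a \emph{bordism invariant}.

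\begin{lemma}\label{surgery}
All such data are bordant to data in which every $\check x_i$ lifts to $\check K[m_i,\infty](X)$.
\end{lemma}

\begin{proof}
The space $\cB$ is simply connected and of finite type, and $\pi_3(\cB)\cong\pi_3(K(\ZZ,3))$. The Hurewicz map is onto in degree 3, so $H_3(\cB;\ZZ)\cong\ZZ$, detected by $h$. By surgery below the middle dimension \cite{Kr}, we may assume that $X\to\cB$ is 4-connected. Then
$$H^9(X;\ZZ)\cong H_1(X;\ZZ)=0,\qquad H^7(X;\ZZ)\cong H_3(X;\ZZ)\cong\ZZ,$$
and a class of degree 7 is detected by its product with $h$.

By (K3), the obstructions to lifting lie in $H^7$ and $H^9$. The one in $H^7$ is represented by the form $H\omega_4$. It vanishes because $H\wedge H=0$.
\end{proof}

\begin{lemma}\label{untwist}
For a single class in $K[2,\infty]^0$, the group $\Omega_{10}^{spin}(\cB)$ is generated by data with $x=0$ and data with $B=0$.
\end{lemma}

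\begin{proof}
The fibre of $\cB$ is $BU$. Relative to the zero section there is a spectral sequence
$$E^2_{s,t}=H_s\big(K(\ZZ,3);\widetilde\Omega^{spin}_t(BU)\big)\Longrightarrow\Omega^{spin}_{s+t}(\cB,K(\ZZ,3)).$$
We must show that only $s=0$ contributes in total degree 10.

In the Atiyah--Hirzebruch spectral sequence of $BU$, the differentials $d_2$ leaving rows 0 and 1 are dual to $\Sq^2$, preceded in row 0 by reduction mod 2. We have
$$\Sq^2c_1=c_1^2,\qquad \Sq^2c_2=c_1c_2+c_3,\qquad \Sq^2c_1^3=c_1^4,\qquad \Sq^2c_3=c_1c_3.$$
So $\Sq^2$ is exact in degrees 2, 4 and 6. It follows that $\widetilde\Omega_t^{spin}(BU)$ is zero for $t=0,1,3,5,7$, is $\ZZ$ for $t=2$, and is torsion free for $t=4$. The groups $H_s(K(\ZZ,3);\ZZ)$ for $s=1,\dots,8$ are
$$0,\quad0,\quad\ZZ,\quad0,\quad\ZZ/2,\quad0,\quad\ZZ/3,\quad\ZZ/2,$$
and the last is detected by $h\,\Sq^2h$. Hence the only nonzero term with $s>0$ in total degree 10 is $E^2_{8,2}=\ZZ/2$.

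This term lies in the bottom row, so $E^\infty_{8,2}\subset E^2_{8,2}$. Comparison with the spectral sequence for mod 2 homology shows that the image of $(X,h,x)$ in it is $\int_Xc\,h\,\Sq^2h$. Here $c\in H^2(X;\ZZ)$ is the truncation of $x$. Since $c$ lifts to $K[2,4]$, Lemma \ref{adjoint} and (K3) give $hc=0$. Thus $E^\infty_{8,2}=0$.
\end{proof}

\subsection{The case $B=0$}

The next lemma is essentially the computation of \cite{DMW}, from which we take the use of $SU(5)$. We include a proof in our conventions. It caps off the circle bundle as in \cite[Section 2.2]{HHLZ} and uses the following congruence.

\begin{theorem}[Zhang \cite{Z93,Z94}]\label{rokhlin}
Let $P$ be a closed spin$^c$ 12-manifold with class $u\in H^2(P;\ZZ)$, and let $X$ be a submanifold dual to $u$, with the induced spin structure. For every real vector bundle $E$ on $P$,
$$\int_P\widehat A(TP)e^{u/2}\ch(E_\CC)\equiv\ind_2(E|_X)\pmod 2.$$
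\end{theorem}

\begin{lemma}\label{base}
If $B=0$, every $x\in K(X)$ of rank zero has a refinement with $q(\tau\check x)=Q(\check x)$.
\end{lemma}

\begin{proof}
Write $x=(L-1)+z$, where $c_1(L)=c$ and $c_1(z)=0$. Take $\check x=\check\ell+\check z$, with $\check\ell$ pulled back from $\CC P^n$ and $\check z\in\check K[4,\infty](X)$. Let $\check a_X\in\check H^4(X)$ be the truncation of $\check z$. Its integral class is $a=-c_2(z)$, which is $\ch_2(z)$ rationally. By (\ref{hopf}), the $C$-field is $\pi^*\check a_X+\iota(\theta F_2/2)$. Also $S(0)=0$. Put $f=\ind_2V(a)$.

\emph{The cubic form.} Choose $W$ for $(Y,\pi^*\check a_X)$, and let $P=W\cup_YD$, where $D$ is the disc bundle. The class $a$ extends to $P$. The spin structures of $W$ and $X$ define a spin$^c$ structure on $P$ which induces the given spin structure on $X$. Its class $u$ is dual to $X$, and $u|_X=c$. Explicitly, $u$ is represented by $d(\rho\theta)$, where $\rho$ equals 1 near $X$ and 0 near $W$.

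Let $T'$ be the bundle equal to $TW$ on $W$ and to $\pi^*TX\oplus\RR^2$ on $D$. The form $\kappa$, computed with $T'$, vanishes on $D$, where it is pulled back from $X$. So by (\ref{kappa}),
$$\Psi(Y,\pi^*\check a_X)=-\frac12\int_P\widehat A(T')\ch(V_\CC(a)-248).$$
Moreover,
$$\widehat A(TP)\cosh\frac u2=\widehat A(T')\,\frac u2\coth\frac u2=\widehat A(T')\Big(1+\frac{u^2}{12}-\frac{u^4}{720}+\frac{u^6}{30240}\Big).$$
Theorem \ref{rokhlin} therefore gives
\begin{equation}\label{cap}
\begin{split}
\Psi(Y,\pi^*\check a_X)&=\frac f2+\frac12\int_X\widehat A(TX)\ch(V_\CC(a)-248)\Big(\frac c{12}-\frac{c^3}{720}\Big)\\
&=\frac f2+\int_X\frac{ca^2}4+\frac{5\lambda ca}{24}+\frac{c^3a}{24}.
\end{split}
\end{equation}
By Stokes' theorem, adding $\iota(\theta F_2/2)$ changes $\Psi$ by
$$\int_X\frac{\kappa(a+c^2/2)-\kappa(a)}{c}
=\int_X\frac{ca^2}4+\frac{c^3a}8+\frac{\lambda ca}4+\frac{c^5}{48}+\frac{\lambda c^3}{16}+\frac{(7\lambda^2-p_2)c}{96}.$$
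Hence
\begin{equation}\label{Mside}
q(\tau\check x)=\frac f2+\Lambda(c)+\int_X\frac{ca^2}2+\frac{c^3a}6+\frac{11\lambda ca}{24}+\frac{c^5}{48}+\frac{\lambda c^3}{16}+\frac{(7\lambda^2-p_2)c}{96}.
\end{equation}

\emph{The mod 2 index.} Since $\dim X=10$, we can write $-z=E-5$ with $E$ an $SU(5)$-bundle. The homomorphism $SU(5)\times SU(5)\to E_8$ gives an $E_8$-bundle with adjoint bundle
$$N(E)+23+10\,rE+5\,r(\wedge^2E).$$
The degree 4 part of its Chern character is $60\,\ch_2(E)=-60a$, so it is $V(a)$. Now $N(E)=N(z)-5\,rz+25$ and $\wedge^2E=\wedge^2(-z)-5z+10$. Thus $f\equiv j(z)+\ind(\wedge^2(-z))\pmod2$. The identity $2\wedge^2w=w^2-\psi^2w$ gives
$$\ind(\wedge^2(-z))=16\,\ind(z)+\int_X(a+\lambda)\ch_3(z).$$
Therefore $Q(\check z)=f/2$. Also $j(L-1)\equiv\ind(L)$, and
$$\ind(L)=\int_X\frac{c^5}{120}-\frac{\lambda c^3}{72}+\frac{(7\lambda^2-p_2)c}{1440}.$$
By (\ref{Qpol}),
\begin{equation}\label{Kside}
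Q(\check x)=\frac f2+\frac{\ind(L)}2+\int_X\frac{c^5}{48}+\frac{\lambda c^3}{12}-\frac{\lambda^2c}{48}+\frac{c^3a}6-\frac{\lambda ca}{24}.
\end{equation}

\emph{Comparison.} From (\ref{Lambda}), (\ref{Mside}) and (\ref{Kside}),
$$q(\tau\check x)-Q(\check x)=\frac12\int_Xc(a^2+\lambda a)+\int_X\frac{(7\lambda^2-p_2)c}{48}.$$
The second term is the integer $45\,\ind(L)-9\,\ind(L^2)+\ind(L^3)$. For the first, the Wu classes of $X$ are $v_2=0$ and $v_4\equiv\lambda$, so modulo 2
$$\int_X\lambda ca\equiv\int_X\Sq^4(ca)\equiv\int_Xca^2+\Sq^2(c^2a)\equiv\int_Xca^2.$$
So the first term is an integer too.
\end{proof}

\begin{remark}\label{sign}
The constant term of the cubic form, omitted from $\kappa$, is $-\{\widehat A\,(124+\frac14\ch(T_\CC W-4))\}^{(12)}$. The argument for (\ref{cap}) shows that its integral over $W$ is $\Lambda(c)+\frac14\ind_2(TX)$ modulo $\frac12$. So the cubic form determines $\e(\Lambda)$ up to a constant and a sign. That sign is the sign of the Rarita--Schwinger Pfaffian.
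\end{remark}

\subsection{Proof of Theorem \ref{phase}}

Suppose that $(X,B,C)$ bounds a compact spin 11-manifold $M$. Then the circle bundle over $M$ can serve as $W$. Since $(H\theta)^2=0$, we have $\kappa(F_4+H\theta)=\kappa(F_4)+\kappa'(F_4)H\theta$. The characteristic number $\Lambda$ vanishes on boundaries. Integrating over the fibre and subtracting the value at $C=0$ gives
\begin{equation}\label{stokes}
q(C)=\frac12\int_MH(F_4^2+\lambda F_4).
\end{equation}
If $C'$ also extends to $M$, it follows that
\begin{equation}\label{stokesb}
b(C,C')=\int_MHF_4F_4'.
\end{equation}
On the other hand, (\ref{bianchi}) and $dG=HG$ give
$$d\left[\Big(F_4+\frac{\lambda+G_4}{2}\Big)G_6-\Big(F_2+\frac{G_2}{2}\Big)G_8\right]=H\Big(F_4+\frac{\lambda+G_4}{2}\Big)G_4.$$
This is the change in the integrand of (\ref{stokes}) when $F_4$ is replaced by $F_4+G_4$. Since $j$ vanishes on boundaries, the difference of the two sides of (\ref{exact}) is a bordism invariant of $(X,B,C,\check x)$.

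First take $C=0$. The invariant is then $q(\tau\check x)-Q(\check x)$. It vanishes for $\check x=0$, and by Lemma \ref{base} it vanishes for $B=0$. By Lemma \ref{untwist} it always vanishes.

Together with (\ref{Qpol}), this proves (\ref{exact}) whenever $C$ lifts. By Lemma \ref{surgery}, (\ref{exact}) holds for all $C$. Formula (\ref{bil}) follows.

Finally, $b(C_1+C_2,C_3)-b(C_1,C_3)-b(C_2,C_3)$ is a bordism invariant by (\ref{stokesb}). By (\ref{bil}) it vanishes when $C_3$ lifts, so by Lemma \ref{surgery} it always vanishes. As $b$ is symmetric, it is biadditive. \qed

\subsection{Proof of Theorem \ref{lift}}

We first express the obstruction classes through $b$.

\begin{lemma}\label{obstr}
Let $C,C'\in\cC(X)$ have curvatures $F,F'$.

(i) For $\check y\in\check H^4(X)$, regarded as an element of $\cC(X)$,
$$b(C,\check y)=\int_X\check y\cdot o(C)-\frac1{24}\int_X\lambda F_2\,\curv(\check y).$$

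(ii) Let $\widetilde C\in\check K[2,6](X)$ be a lift of $C$ with top curvature $\omega_6$, and let $\check c'\in\check H^2(X)$ be the truncation of $C'$. Then
$$b(C,C')=-\int_X\check c'\cdot o(\widetilde C)+\int_XF_4'\omega_6+\frac1{24}\int_X\lambda(F_2'F_4-F_4'F_2).$$
\end{lemma}

\begin{proof}
Suppose the data bound $M$. The integrands containing $\lambda$ are closed, so they contribute zero. The right side of (i) is then $\int_MHF_4\,\curv(\check y)$. The right side of (ii) is
$$\int_M-F_2'H\omega_6+d(F_4'\omega_6)=\int_MHF_4F_4'.$$
By (\ref{stokesb}), in each case the difference of the two sides is a bordism invariant.

By Lemma \ref{surgery}, we may assume that $C$, respectively $\widetilde C$, lifts to $\check K[2,\infty](X)$. Then $o(C)=\iota(\omega_6)$ and $o(\widetilde C)=\iota(\omega_8)$ by (K3), and both formulas reduce to (\ref{bil}).
\end{proof}

If $C$ lifts, then $b(C,\cdot)$ vanishes on $\cC_0$ by (\ref{bil}).

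Conversely, suppose that $b(C,\cdot)$ vanishes on $\cC_0$. By Lemma \ref{obstr}(i), the class $[o(C)]\in H^7(X;\ZZ)$ pairs trivially with $H^3(X;\RR/\ZZ)$. So it is zero, and $C$ has a lift $\widetilde C\in\check K[2,6](X)$.

Let $s\in H^1(X;\RR/\ZZ)$ satisfy $hs=0$. By Lemma \ref{adjoint} and (K3), $s$ is the truncation of an element of $\cC_0$. By Lemma \ref{obstr}(ii), $[o(\widetilde C)]\in H^9(X;\ZZ)$ pairs trivially with $s$. The maps
\begin{equation}\label{dual}
h:H^1(X;\RR/\ZZ)\to H^4(X;\RR/\ZZ),\qquad h:H^6(X;\ZZ)\to H^9(X;\ZZ)
\end{equation}
are Pontryagin dual up to sign. Hence $[o(\widetilde C)]=hy$ for some $y\in H^6(X;\ZZ)$. Choose a refinement $\check y$. Then $\widetilde C-\check y$ is another lift of $C$, and $[o(\widetilde C-\check y)]=0$ by Lemma \ref{adjoint}. So $C$ lifts to $\check K[2,8](X)$. The remaining obstructions have degree at least 11 and vanish. \qed

\subsection{Proof of Theorem \ref{main}}

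Choose $\check x$ with field strength $G$. Translation by $\tau\check x$ is a measure preserving bijection from the classes with curvature $F$ to those with curvature $(F_2+G_2,F_4+G_4)$. So (i) follows from (\ref{exact}).

Call a pair $(x,G)$ \emph{magnetic} if $G_2=G_4=0$. Let $\Sigma$ be the set of solutions $F$ of (\ref{bianchi}) such that
\begin{equation}\label{gauss}
\frac{j(x)}2+\int_X\Big(F_4+\frac\lambda2\Big)G_6-F_2G_8=0\ \text{ in }\RR/\ZZ\quad\text{for all magnetic }(x,G).
\end{equation}
Every solution of (\ref{law}) vanishes outside $\Sigma$. Steps 1--3 below prove (ii), and Step 4 then proves (iii).

\smallskip
\emph{Step 1. Every $F\in\Sigma$ is the curvature of some $C\in\cC(X)$.}

Let $\check x\in\check K[6,\infty](X)$ have curvature $\omega$. Then $\tau\check x=0$, so $Q(\check x)=0$ by Theorem \ref{phase}. Subtracting this from (\ref{gauss}) gives
\begin{equation}\label{integral}
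\int_XF_4\omega_6-F_2\omega_8\in\ZZ.
\end{equation}
Every class in $\check H^8(X)$ lifts to $\check K[8,\infty](X)$. So $F_2$ has integral periods, by (\ref{integral}) and Poincar\'e duality. Choose $\check c$ with curvature $F_2$. Then $\sigma=o(\check c)-\iota(F_4)$ is flat.

Let $\check y\in\check H^6(X)$ satisfy $hy=0$. By Lemma \ref{adjoint} it lifts to $\check K[6,\infty](X)$, and then $o(\check y)=\iota(\omega_8)$. By the same lemma and (\ref{integral}),
$$\int_X\check y\cdot\sigma=\int_X\check c\cdot o(\check y)-\int_XF_4\omega_6=\int_XF_2\omega_8-F_4\omega_6=0\quad\text{in }\RR/\ZZ.$$
By the duality (\ref{dual}), $\sigma\in h\cdot H^1(X;\RR/\ZZ)$. So by Lemma \ref{adjoint} we can change $\check c$ by a flat class to make $\sigma=0$. Now (K3) provides $C$.

\smallskip
\emph{Step 2. $Z(F)\ne0$ for $F\in\Sigma$.}

Let $R$ be the radical of $b$ on $\cC_0$. By Theorem \ref{lift}, $R$ consists of the flat classes which lift. Classes of the form $\iota(\eta)$ lift, so $R$ contains the identity component of $\cC_0$ and has finite index.

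Let $C$ have curvature $F$, and put $q_C(C')=q(C+C')-q(C)$ for $C'\in\cC_0$. A lift of a flat class is magnetic. So by (\ref{exact}) and (\ref{gauss}), $q_C$ is constant on the cosets of $R$. It descends to a quadratic function on the finite group $A=\cC_0/R$, with nondegenerate polarization $b$. Hence
$$|Z(F)|^2=\frac1{|A|^2}\sum_{v\in A}\e(q_C(v))\sum_{w\in A}\e(b(v,w))=\frac1{|A|}.$$

\smallskip
\emph{Step 3. Any $F,F'\in\Sigma$ lie in the same orbit.}

Let $C,C'$ have curvatures $F,F'$. The character $b(C-C',\cdot)=q_C-q_{C'}$ of $\cC_0$ vanishes on $R$. Since $b$ is nondegenerate on $A$, this character equals $b(C'',\cdot)$ for some $C''\in\cC_0$. By Theorem \ref{lift}, $C-C'-C''=\tau\check x$ for some $\check x$. Thus $F-F'=(G_2,G_4)$. In particular, a solution of (\ref{law}) is determined by its value at one point of $\Sigma$.

\smallskip
\emph{Step 4. $\Sigma$ is nonempty if and only if $j$ vanishes on $T=\gamma^{-1}(\cV_{\ge10})$.}

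A class $x\in T$ has a field strength of pure degree 10, for which (\ref{gauss}) reads $j(x)=0$. This proves necessity.

Conversely, suppose $j|_T=0$. The space $\cV_{\ge10}$ is spanned by the image of the $K$-class of a point. So $K_B(X)/T$ is a lattice in $\cV/\cV_{\ge10}$. On $\Gamma=\gamma^{-1}(\cV_{\ge6})$ the pairing (\ref{pairing}) vanishes, so $j/2$ is a character of the free abelian group $\Gamma/T$. Lift it to a real valued homomorphism, and extend that to a linear functional on $\cV/\cV_{\ge10}$.

By Poincar\'e duality, this functional is $\langle\,\cdot\,,G'\rangle$ for an even form $G'$ with $dG'=HG'$. We have $G'_0=0$, because the functional kills 10-forms. For magnetic $(x,G)$ it follows that
$$\int_XG_4'G_6-G_2'G_8=\frac{j(x)}2\quad\text{in }\RR/\ZZ.$$
Hence $(G_2',\,G_4'-\lambda/2)\in\Sigma$.

If $h$ has infinite order, there is a closed 7-form $\eta$ with $\int_XH\eta\ne0$. Then $\cV_{\ge10}=0$, and $T$ is the torsion subgroup. \qed

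\subsection{Proof of Corollary \ref{theta}}

Since $H$ is not exact, $dG=HG$ forces $G_0=0$. So every $x$ has rank zero, and $(G_2,G_4-\lambda/2)$ satisfies (\ref{bianchi}). Let $G^x$ be a field strength of $x$. Substituting (\ref{law}) into the definition of $\Theta$ gives
$$\Theta(G+G^x)=(-1)^{j(x)}\e\Big(\frac12\int_XG^x_2G_8-G^x_4G_6+G^x_6G_4-G^x_8G_2\Big)\Theta(G).$$
This is the first equation. For $x=0$ it shows that $\Theta$ descends to $\cV$. The second equation is immediate from the definition.

Conversely, let $\Theta'$ satisfy both equations. By the second, $\e(\frac12\int_XG_4G_6-G_2G_8)\Theta'(G)$ depends only on $F=(G_2,G_4-\lambda/2)$. Extend it by zero to the other solutions of (\ref{bianchi}). By the first equation, the resulting function satisfies (\ref{law}). The corollary now follows from Theorem \ref{main}(ii) and (iii). \qed

\end{document}
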